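\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[centering,text={15.5cm,24cm}]{geometry}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\ul[1]{\underline{#1}}
\newcommand\btau{{\boldsymbol{\tau}}}
\newcommand\bsigma{{\boldsymbol{\sigma}}}
\newcommand\bE{\mathbf{E}}
\newcommand\bu{\mathbf{u}}
\newcommand\cM{\mathcal{M}}
\newcommand\cX{\mathcal{X}}
\newcommand\scrM{\mathscr{M}}
\newcommand\fM{\mathfrak{M}}
\newcommand\fN{\mathfrak{N}}
\newcommand\fV{\mathfrak{V}}
\newcommand\kk{\Bbbk}
\newcommand\NN{\mathbb{N}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\GG{\mathbb{G}}
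\newcommand\gp{\mathrm{gp}}
\newcommand\ev{\mathrm{ev}}
\newcommand\sch{\mathrm{sch}}
\newcommand\virt{\mathrm{virt}}
\newcommand\tors{\mathrm{tors}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lc}{lc}

\begin{document}

\title{Remarks on counting logarithmic gluings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gross showed that the logarithmic gluings of a collection of punctured maps,
if there are any, are counted by the torsion in the cokernel of the tropical
gluing map, and that there are some whenever this cokernel is finite. We give
a short direct proof, in which a comparison of leading coefficients at each
node takes the place of fs fibre products. It identifies the set of gluings
with a fibre of a homomorphism of tori, and so also decides exactly when a
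gluing exists. The last section deduces the gluing formula for virtual
classes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A degeneration formula expresses the Gromov--Witten invariants of a smooth
variety through curves in the pieces of a degenerate one, so it rests on
knowing in how many ways such curves can be put back together. For two pieces
meeting along a smooth divisor, the answer is contained in the work of
Li--Ruan \cite{LR} and Jun Li \cite{Li}, and in logarithmic form in
\cite{KLR}. For an arbitrary log smooth target $X\to B$, the question can be
posed using the punctured maps of Abramovich, Chen, Gross and Siebert
\cite{ACGSII}. In that setting Wu \cite{Wu} treats toric gluing strata and
Gross \cite{Gr} treats tropically transverse gluing. Other frameworks are
provided by Ranganathan's expansions \cite{Ra} and by the pierced maps of
Herr, Holmes and Spelier \cite{HHS}. Our subject is the main result of
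\cite{Gr}.

Let $\btau$ be a realizable decorated tropical type. Cutting its graph along a
set of edges $\bE$ produces types $\btau_1,\ldots,\btau_r$ and a splitting
morphism of moduli spaces of weakly marked punctured maps,
\begin{equation}
\label{eq:splitting}
\scrM'(X,\btau)\longrightarrow\prod_{i=1}^r\scrM'(X,\btau_i).
\end{equation}
Take basic stable punctured maps $f_i:C_i^\circ/W_i\to X$ of type $\btau_i$,
where the $W_i$ are log points over an algebraically closed field $\kappa$.
Assume that for each $E\in\bE$ the two punctures arising from $E$ have the
same image in $X$. The fibre $W$ of \eqref{eq:splitting} over the
$\kappa$-point $(f_1,\ldots,f_r)$ is the space of logarithmic gluings of the
$f_i$. The corresponding tropical problem is governed by a map of lattices
$\Psi:F^*\to P^*$, recalled in \S\ref{subsec:situation}. Put
$\mu=|(\coker\Psi)_{\tors}|$, and call the situation \emph{tropically
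transverse} when $\coker\Psi$ is finite.

\begin{theorem}[{\cite[Thms.~1.1 and 1.2]{Gr}}]
\label{thm:main}
The space $W$ is either empty or has exactly $\mu$ connected components. In
the tropically transverse case it is not empty.
\end{theorem}

The proof in \cite{Gr} starts from one of the main theorems of \cite{ACGSII},
its Theorem~D, which presents the glued moduli space as an fs fibre product
once all the log structures have been enlarged. One then passes from $B$ to
the absolute case, reduces to a fibre product of log points, and proves
separate lemmas counting its components and showing it is non-empty. A diagram
chase finally identifies the resulting lattice index with $\mu$.

Here we avoid all of these steps, including the appeal to Theorem~D, by
writing the gluings down. Both assertions then come from one statement,
proved as Theorem~\ref{thm:gluings}:

\begin{theorem}
\label{thm:intro fibre}
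The leading coefficients of the $f_i$ at the punctures define an element
$c\in P^*\otimes\kappa^\times$, and $W(\kappa)$ is in bijection with the fibre
over $c$ of
\[
(\im\Psi)\otimes\kappa^\times\longrightarrow P^*\otimes\kappa^\times.
\]
\end{theorem}

In suitable bases this homomorphism is
$(z_1,\ldots,z_k)\mapsto(z_1^{d_1},\ldots,z_k^{d_k},1,\ldots,1)$ with
$d_1\cdots d_k=\mu$. Theorem~\ref{thm:main} can be read off, together with a
necessary and sufficient condition for $W\neq\emptyset$. Apart from the
definitions, the proof uses only the universal property of basic maps and the
local form $xy=t$ of a log curve at a node. The point is that sections
$s_+x^u$ and $s_-y^{-u}$ on the two branches fit together precisely when
$s_+t^u=s_-$.

This kind of calculation has a history. Nishinou and Siebert
\cite[Prop.~7.1]{NS} count log structures on transverse maps node by node, and
\cite{ACGSI} carries this further. Regarding $t$ as an infinitesimal gluing
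parameter is the point of view of Parker's exploded manifolds \cite{Pa}. The
closest precedent is due to Farajzadeh-Tehrani \cite{FT}. For pseudoholomorphic
curves relative to a simple normal crossings divisor, he forms from the leading
coefficients at the nodes an element of the cokernel of a map of tori, and
makes its triviality part of his definition of a log map. He conjectures there
that it is the only non-combinatorial obstruction to an algebraic log lift. Our
element $c$ is the analogue of his. What we add is the observation that this
calculation computes $W(\kappa)$ directly, for all the targets and punctures
allowed in \cite{Gr}.

After fixing notation in \S\ref{sec:prelim}, we treat a single node in
\S\ref{sec:node} and prove both theorems in \S\ref{sec:curve}. In
\S\ref{sec:moduli} we deduce the gluing formula
\[
\phi'_*[\scrM(X,\btau)]^{\virt}=\mu\,[\scrM^{\sch}(X,\btau)]^{\virt}
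\]
of \cite{Gr} and its version for degenerations. That section follows the
outline of \cite[\S5]{Gr} and uses the same general results of \cite{ACGSII}
on virtual classes.

\medskip

\emph{Conventions}: The ground field $\kk$ is algebraically closed of
characteristic zero, and $\kappa$ is an algebraically closed extension of it.
A log point is $\Spec\kappa$ with an fs log structure. Underlining denotes the
underlying scheme or stack, and stalks are taken in the \'etale topology. For a
monoid $Q$ we put $Q^\vee=\Hom(Q,\NN)$ and $Q^*=\Hom(Q,\ZZ)$. Products of
stacks are products of the underlying stacks over $\kk$.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Punctured maps over a log point}
\label{subsec:punctured}

We keep the hypotheses of \cite[\S2]{Gr}. Thus $X\to B$ is proper and log
smooth, $\cM_X$ is Zariski, and $B$ is log smooth over $\kk$ or is the standard
log point. Let $\cX=\mathcal{A}_X\times_{\mathcal{A}_B}B$ be the relative Artin
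fan. The letter $Y$ stands for either $X$ or $\cX$, and punctured maps to $Y$
are defined over $B$. The following is taken from \cite[\S2]{ACGSII}.

The domain of a punctured map $f:C^\circ/S\to Y$ is obtained from a log smooth
curve $C\to S$ by enlarging $\cM_C$ inside $\cM_C^{\gp}$ at the marked points.
Our maps are always \emph{pre-stable}, meaning that $\cM_{C^\circ}$ is
generated by $\cM_C$ and the image of $f^\flat$. Pull-back along a morphism of
log points preserves pre-stability and tropical type.

A type $\tau$ includes a connected graph $G$, a cone
$\bsigma(x)=\Hom(P_x,\mathbb{R}_{\ge0})$ of $\Sigma(X)$ for each vertex, edge
or leg $x$, and a contact order $\bu(E)\in P_E^*$ for each edge or leg $E$. We
orient each edge $E$, from $v_E^+$ to $v_E^-$ say; loops are allowed. The
\emph{basic monoid} of $\tau$ is the sharp fs monoid $Q$ whose dual consists
of the integral tropical maps:
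\begin{equation}
\label{eq:basic}
Q^\vee=\Big\{\big((n_v),(\ell_E)\big)\in\prod_{v}P_v^\vee\times\NN^{E(G)}
\ \Big|\ n_{v_E^+}+\ell_E\bu(E)=n_{v_E^-}\text{ for all }E\Big\}.
\end{equation}
If $\tau$ is realizable, some element of $Q^\vee$ has every $n_v$ in the
interior of $\bsigma(v)$ and every $\ell_E>0$. A punctured map of type $\tau$
over a log point $S$ tropicalizes to a homomorphism
$\overline{\cM}_S^\vee\to Q^\vee$, and the map is \emph{basic} if this is an
isomorphism. Every pre-stable map is the pull-back of a basic one with the same
underlying map. The basic map and the morphism to it are unique up to unique
isomorphism \cite[Prop.~2.35]{ACGSII}.

\subsection{The gluing situation}
\label{subsec:situation}

Fix a realizable type $\tau$ and a subset $\bE\subseteq E(G)$. Cut each edge of
$\bE$ into two legs. This gives types $\tau_1,\ldots,\tau_r$ with connected
graphs $G_i$ and basic monoids $Q_i$. Let $i_E^\pm$ be the index of the graph
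containing $v_E^\pm$. To \emph{split} a punctured map, one normalizes the nodes
indexed by $\bE$, pulls back the log structure, makes each piece pre-stable,
and takes the associated basic maps \cite[Prop.~5.4]{ACGSII}.

For a vertex $v$ of $G_i$, let $\ev_v:Q_i^*\to P_v^*$ record the position
$n_v$. Set
\[
F=\bigoplus_{i=1}^rQ_i\oplus\bigoplus_{E\in\bE}\NN e_E,
\qquad P=\bigoplus_{E\in\bE}P_E.
\]
The \emph{tropical gluing map} $\Psi:F^*\to P^*$ of \cite[Def.~4.2]{Gr} is
\[
\Psi\big((\nu_i),(\ell_E)\big)=
\Big(\ev_{v_E^+}(\nu_{i_E^+})+\ell_E\bu(E)-\ev_{v_E^-}(\nu_{i_E^-})\Big)_{E\in\bE}.
\]
We write $\psi:P^{\gp}\to F^{\gp}$ for its transpose.

Sorting the equations in \eqref{eq:basic} according to whether $E\in\bE$ shows
that $Q^\vee=F^\vee\cap\ker\Psi$. Let $\pi:F\to Q$ be dual to the inclusion
$Q^\vee\subseteq F^\vee$. By realizability $\ker\Psi$ meets the interior of
$F^\vee$, and therefore
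\begin{equation}
\label{eq:realizable}
Q^*=\ker\Psi,\qquad \pi^{-1}(0)=\{0\}.
\end{equation}

\section{Leading coefficients: extending across a node}
\label{sec:node}

Let $S$ be a log point. Away from nodes and marked points, the log structure of
a log smooth curve over $S$ is pulled back from $S$. Consider a smooth branch
of the curve through a point $p$, with local coordinate $x$. A germ $m$ of a
section of this log structure on the branch with $p$ removed can be written
uniquely as
\[
m=s\,x^u h,\qquad s\in\cM_S,\quad u\in\ZZ,\quad
h\text{ a unit on the branch with }h(p)=1.
\]
We call $\ord(m)=u$ the \emph{order} and $\lc(m)=s$ the \emph{leading
coefficient} of $m$. Both are homomorphisms, and both are compatible with
change of $S$.

If $p$ is a marked point, then $\cM_{C,p}$ is the monoid of germs with
$u\ge0$, and the contact order of a punctured map $f$ at $p$ is
$\ord\circ f^\flat$. In particular an element of $\cM_{C,p}^{\gp}$ is
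determined by its restriction to the complement of $p$. By pre-stability, it
follows that
\begin{equation}
\label{eq:puncture}
\parbox{0.82\textwidth}{\emph{an isomorphism between two punctured maps over
$S$ with the same underlying map, given away from $p$, extends uniquely across
$p$.}}
\end{equation}

At a node we have the following.

\begin{lemma}
\label{lem:node}
Let $q$ be a node of a nodal curve $\ul C$ over $\kappa$, with coordinates $x$
and $y$ on its two branches. Let $U\to S$ be a log smooth curve with
$\ul U=\ul C\smallsetminus\{q\}$.
\begin{enumerate}
\item Extensions of $U$ to a log smooth curve $C\to S$ are classified, up to
unique isomorphism, by the elements $t\in\cM_S\smallsetminus\kappa^\times$. The
class of $t$ in $\overline{\cM}_S$ is the length of the edge dual to $q$, and
$\cM_{C,q}$ is the monoid of pairs $(m_+,m_-)$ of germs on the two punctured
branches such that
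\begin{equation}
\label{eq:match}
\ord(m_+)=-\ord(m_-),\qquad \lc(m_+)\,t^{\ord(m_+)}=\lc(m_-).
\end{equation}
\item Let $Y'$ be a log stack and $\ul f:\ul C\to\ul Y'$ a morphism. A lift
$f:U\to Y'$ of $\ul f|_{\ul U}$ extends to a lift $C\to Y'$ of $\ul f$ if and
only if $f^\flat(m)$ satisfies \eqref{eq:match} for all
$m\in(\ul f^*\cM_{Y'})_q$. The extension is unique.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the local structure of log curves \cite{Ka}, \cite[\S1.1]{GS}. Near $q$,
and for some choice of the coordinates, any extension is obtained by adjoining
to $\cM_S$ lifts $\mathbf x,\mathbf y$ of $x,y$ with the single relation
$\mathbf x\mathbf y=t$, where $t\in\cM_S\smallsetminus\kappa^\times$.
Conversely, this recipe gives an extension for any coordinates and any such
$t$.

An element of $\cM_{C,q}$ is then uniquely of the form $s\,\mathbf x^uh$ with
$u\ge0$ or $s\,\mathbf y^{-u}h$ with $u<0$, where $s\in\cM_S$ and $h$ is a unit
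with $h(q)=1$. Giving $h$ is the same as giving one such unit on each branch.
Moreover $\mathbf x$ and $\mathbf y$ restrict to the pairs $(x,ty^{-1})$ and
$(tx^{-1},y)$. Hence restriction is a bijection from $\cM_{C,q}$ onto the pairs
satisfying \eqref{eq:match}. Multiplying $x$ and $y$ by units $\xi$ and $\eta$
only replaces $t$ by $\xi(0)\eta(0)t$ in \eqref{eq:match}, so the description
is valid in the given coordinates too.

Thus $\cM_C$ is a subsheaf of the direct image of $\cM_U$, and this subsheaf
both determines and is determined by $t$. A homomorphism $f^\flat$ extends
exactly when it takes values in the subsheaf. Since $\ul C$ is reduced, the
structure map $\cM_C\to\mathcal O_C$ is determined on $U$, and compatibility of
$f^\flat$ with it can be checked there. This proves (1) and (2).
\end{proof}

\section{Gluing over a log point}
\label{sec:curve}

Let $f_i:C_i^\circ/W_i\to Y$ be basic punctured maps of type $\tau_i$ over log
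points, and choose splittings $\cM_{W_i}=Q_i\times\kappa^\times$. Each
$E\in\bE$ gives two punctures $p_E^\pm$, at which we choose local coordinates.
Let $\ul C$ be the curve obtained by identifying each pair $p_E^\pm$ to a node
$q_E$, and let $\ul U$ be the complement of these nodes. We suppose given a map
$\ul f:\ul C\to\ul Y$ restricting to the $\ul f_i$. For $Y=X$ this just says
that $p_E^+$ and $p_E^-$ have the same image.

\begin{definition}
A \emph{gluing} of the $f_i$ is a basic punctured map of type $\tau$ over a log
point, with underlying map $\ul f$, together with an isomorphism of its
splitting with $(f_1,\ldots,f_r)$ which is the identity on underlying maps.
\end{definition}

Take $m\in(\ul f^*\cM_Y)_{q_E}$, with class $\bar m\in P_E$. Applying
$f^\flat_{i_E^\pm}$ gives germs $m_\pm$ at $p_E^\pm$ of orders
$\pm\langle\bu(E),\bar m\rangle$. The leading coefficient $\lc(m_\pm)$ lies in
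$Q_{i_E^\pm}\times\kappa^\times\subseteq F\times\kappa^\times$, and by the
definition of tropicalization its first component is
$\bar m\circ\ev_{v_E^\pm}$. Writing $F\times\kappa^\times$ multiplicatively,
form the ratio
\[
\lc(m_+)\;e_E^{\langle\bu(E),\bar m\rangle}\;\lc(m_-)^{-1}
\in F^{\gp}\times\kappa^\times.
\]
It equals $1$ when $m$ is a unit, so it depends only on $\bar m$, and its first
component is $\psi(\bar m)$. Taking all $E\in\bE$ together, we obtain a
homomorphism
\begin{equation}
\label{eq:Lambda}
\Lambda=(\psi,c^{-1}):P^{\gp}\longrightarrow F^{\gp}\times\kappa^\times.
\end{equation}
This defines $c\in\Hom(P^{\gp},\kappa^\times)=P^*\otimes\kappa^\times$.

\begin{theorem}
\label{thm:gluings}
Gluings have no non-trivial automorphisms. Their isomorphism classes are in
bijection with the fibre over $c$ of
$(\im\Psi)\otimes\kappa^\times\to P^*\otimes\kappa^\times$.
\end{theorem}

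\begin{proof}
Let $S$ be the log point with $\cM_S=Q\times\kappa^\times$. The ghost monoid of
the base of a gluing is canonically $Q$. By a \emph{framing} we mean an
identification of the base with $S$ which is the identity on $Q$. The framings
of a given gluing form a torsor under $\Hom(Q,\kappa^\times)$. We first show
that framed gluings correspond to the solutions of
\begin{equation}
\label{eq:chi}
\chi\circ\psi=c,\qquad \chi\in\Hom(F^{\gp},\kappa^\times)=F^*\otimes\kappa^\times.
\end{equation}

\medskip

{\bf Step I.} \emph{From a framed gluing to a solution.}
Let $f:C^\circ/S\to Y$ be a framed gluing. By the universal property of basic
maps and \eqref{eq:puncture}, the identification of its splitting with $(f_i)$
amounts to morphisms $g_i:S\to W_i$ and an isomorphism of $f$ with
$\coprod_ig_i^*f_i$ over $\ul U$. Lemma~\ref{lem:node} attaches an element
$t_E\in\cM_S$ to each node $q_E$. The maps $g_i^\flat$ and $e_E\mapsto t_E$
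combine to a homomorphism
\[
a:F\times\kappa^\times\longrightarrow Q\times\kappa^\times.
\]
On ghost monoids, $a$ is dual to the map which records the restrictions of a
tropical map to the $G_i$ and the lengths of the edges in $\bE$. So $a$ lifts
$\pi$, that is,
\begin{equation}
\label{eq:a}
a(w,z)=\big(\pi(w),\chi(w)z\big)
\end{equation}
for a unique $\chi\in F^*\otimes\kappa^\times$. The first condition in
\eqref{eq:match} is automatic here. The second, imposed at all the $q_E$, reads
$a^{\gp}\circ\Lambda=1$. As $\pi^{\gp}\circ\psi=0$, this is equivalent to
\eqref{eq:chi}.

The character $\chi$ determines the $g_i$, hence $f$ over $\ul U$, and it
determines the $t_E$. By Lemma~\ref{lem:node} it therefore determines the
framed gluing up to unique isomorphism.

\medskip

{\bf Step II.} \emph{From a solution to a framed gluing.}
Given a solution $\chi$, define $a$ by \eqref{eq:a}. Since $\pi^{-1}(0)=\{0\}$
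by \eqref{eq:realizable}, the restrictions of $a$ define morphisms
$g_i:S\to W_i$, and the elements $t_E=a(e_E)$ are not units. Restrict
$\coprod_ig_i^*f_i$ to $\ul U$ and extend the domain across each $q_E$ with
parameter $t_E$. Because $a^{\gp}\circ\Lambda=1$, the map extends as well, by
Lemma~\ref{lem:node}. The result $f:C^\circ/S\to Y$ is pre-stable of type
$\tau$, and it is basic because $a$ lifts $\pi$.

To see that $f$ is defined over $B$, let $b_i$ be the composite
$S\to W_i\to B$. The maps $b_{i_E^+}$ and $b_{i_E^-}$ have the same underlying
point, namely the image of $q_E$. For a germ $m$ coming from $\beta\in\cM_B$,
condition \eqref{eq:match} says that
$b^\flat_{i_E^+}(\beta)=b^\flat_{i_E^-}(\beta)$. As $G$ is connected, all the
$b_i$ coincide. So $f$ is a morphism over $B$ on $\ul U$, and hence everywhere
by the uniqueness in Lemma~\ref{lem:node},(2). Finally, \eqref{eq:puncture}
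identifies the splitting of $f$ with $(f_i)$, and Step~I applied to this framed
gluing returns $\chi$.

\medskip

{\bf Step III.} \emph{Forgetting the framing.}
Changing the framing by $\gamma\in\Hom(Q,\kappa^\times)$ multiplies $\chi$ by
$\gamma\circ\pi$. By \eqref{eq:realizable}, this is the translation action of
$(\ker\Psi)\otimes\kappa^\times$ on $F^*\otimes\kappa^\times$. The sequence of
lattices
\[
0\longrightarrow\ker\Psi\longrightarrow F^*\longrightarrow\im\Psi\longrightarrow0
\]
splits, so the action is free with quotient $(\im\Psi)\otimes\kappa^\times$.
Freeness shows that gluings have no automorphisms, and the orbits of solutions
of \eqref{eq:chi} are the points of the quotient lying over $c$.
\end{proof}

\begin{corollary}
\label{cor:count}
A gluing exists if and only if $c$ is trivial on $\ker\psi$, and there are then
exactly $\mu$ gluings. In the tropically transverse case $\ker\psi=0$, so a
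gluing always exists.
\end{corollary}

\begin{proof}
Choose a basis $n_1,\ldots,n_N$ of $P^*$ and positive integers $d_j$ such that
$d_1n_1,\ldots,d_kn_k$ is a basis of $\im\Psi$. Then $\mu=d_1\cdots d_k$, and
the homomorphism in Theorem~\ref{thm:gluings} is
\[
(z_1,\ldots,z_k)\longmapsto(z_1^{d_1},\ldots,z_k^{d_k},1,\ldots,1).
\]
Its fibre over $c$ has $\mu$ elements if the last $N-k$ coordinates of $c$
equal $1$, and is empty otherwise. These coordinates are the values of $c$ on a
basis of $(\im\Psi)^\perp=\ker\psi$. Tropical transversality means that $k=N$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:intro fibre}]
Take $Y=X$. A weakly $\tau$-marked map whose pieces have types $\tau_i$ has
type $\tau$, while stability and curve classes depend only on $\ul f$. Hence
the $\kappa$-points of $W$ are the gluings, which gives
Theorem~\ref{thm:intro fibre}. Now $W$ is locally of finite type over $\kappa$
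and has finitely many $\kappa$-points, none with automorphisms. Each connected
component therefore contains exactly one of them, and Theorem~\ref{thm:main}
follows from Corollary~\ref{cor:count}.
\end{proof}

\begin{example}
In the local example \cite[Ex.~4.6]{Gr}, the target is $xy=zw$ with its toric
log structure, and the lines $V(x,z,y-\lambda_1w)$ and $V(y,w,z-\lambda_2x)$
are to be glued at the origin. Here $\ker\psi$ is generated by the exponent of
the monomial $w/y=x/z$, which takes the constant values $\lambda_1^{-1}$ and
$\lambda_2^{-1}$ on the two lines. So $c$ sends this generator to
$\lambda_1/\lambda_2$, and we recover the condition $\lambda_1=\lambda_2$ found
there.
\end{example}

\begin{remark}
\label{rem:cycles}
Some elements of $\ker\psi$ never obstruct. Let $\overline G$ be the graph
obtained from $G$ by contracting all edges not in $\bE$. Let $\beta$ be a germ
of $\cM_B$ at the image of $\ul C$, with images $\beta_E\in P_E$ and
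$\beta_i\in\cM_{W_i}$. Then $\Lambda(\beta_E)=\beta_{i_E^+}\beta_{i_E^-}^{-1}$.
These ratios cancel around a cycle, so
\begin{equation}
\label{eq:cycles}
\Lambda\big((k_E\beta_E)_{E\in\bE}\big)=1
\quad\text{for all }(k_E)\in H_1(\overline G,\ZZ)\subseteq\ZZ^{\bE}.
\end{equation}
In particular $(k_E\beta_E)\in\ker\psi$, a statement which depends only on
$\tau$. If $\beta$ is not a unit, then every $\beta_E$ is non-zero. So in a
tropically transverse situation, either $\overline G$ is a tree or $\tau$ lies
over the zero cone of $\Sigma(B)$.
\end{remark}

\section{Gluing virtual classes}
\label{sec:moduli}

\subsection{The tropically transverse case}

Assume that $\tau$ is realizable over $B$ and that $\bE\neq\emptyset$. Let
$\fM(\cX,\tau)$ be the stack of $\tau$-marked basic punctured maps to $\cX$.
Let $\fM^{\ev}(\cX,\tau)$ parametrize such maps together with lifts to $\ul X$
of the images of the nodes $q_E$. It is smooth over $\fM(\cX,\tau)$, because
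$\ul X\to\ul\cX$ is smooth. Define $\fM^{\ev}(\cX,\tau_i)$ in the same way
using the punctures $p_E^\pm$. With $Z=\prod_{E\in\bE}\ul X_{\bsigma(E)}$ the
product of the closed gluing strata, splitting gives a diagram
\[
\xymatrix@C=30pt{
\scrM(X,\btau)\ar[r]^{\phi'}\ar[d]&\scrM^{\sch}(X,\btau)\ar[r]\ar[d]&
\prod_i\scrM(X,\btau_i)\ar[d]^{\hat\varepsilon}\\
\fM^{\ev}(\cX,\tau)\ar[r]^{\phi}&\fM^{\sch}\ar[r]\ar[d]&
\prod_i\fM^{\ev}(\cX,\tau_i)\ar[d]^{\ul\ev}\\
&Z\ar[r]^{\Delta}&Z\times Z
}
\]
in which the middle column is defined by making the right-hand squares
Cartesian. We need two general facts, which hold with no transversality
assumption.
\begin{enumerate}
\item[(M1)] The stack $\fM(\cX,\tau)$ is reduced and pure-dimensional, and the
maps of type $\tau$ form a dense open substack. The same holds for each
$\tau_i$. See \cite[Prop.~3.30, Rem.~3.31]{ACGSII}.
\item[(M2)] The left-hand square is Cartesian, and $\phi$ is finite and
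representable. The perfect obstruction theory of $\hat\varepsilon$ pulls back
to that of the left-hand vertical arrow. See
\cite[Cor.~5.15, Prop.~5.17, Thm.~5.19]{ACGSII}.\footnote{The reference uses fs
products over $B$. These are finite over the ordinary products over $\ul B$, in
which the spaces of the middle column are closed, and the vertical arrows are
strict. This gives the form stated. The finiteness is proved there using
Theorem~D, so the present section, unlike \S\ref{sec:curve}, does depend on
that theorem.}
\end{enumerate}
The virtual classes of the top row are the virtual pull-backs
$\hat\varepsilon^!$ of the fundamental classes of the middle row.

Let $\fV\subseteq\fM^{\sch}$ be the open substack where each $q_E$ maps to the
open stratum $X^\circ_{\bsigma(E)}\subseteq X_{\bsigma(E)}$. If $\ul\ev$ is
flat then so is $\fM^{\sch}\to Z$, and hence $\fV$ is dense.

\begin{lemma}
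\label{lem:generic}
Suppose that $B$ is $\Spec\kk$ or the standard log point, or that the situation
is tropically transverse. Then $\fV$ is reduced and pure-dimensional, and at
each of its generic points the pieces have types $\tau_1,\ldots,\tau_r$.
\end{lemma}

\begin{proof}
Let $\cX_E$ be the locally closed stratum of $\ul\cX$ indexed by $\bsigma(E)$.
Let $\fN\subseteq\prod_i\fM(\cX,\tau_i)$ be the open substack where $p_E^\pm$
map to $\cX_E$ for all $E$. Suppose first that $\ul B=\Spec\kk$. Then
$\fV\to\fN$ is a base change of
\[
\prod_E\ul X^\circ_{\bsigma(E)}\longrightarrow\prod_E\cX_E\longrightarrow
\prod_E\cX_E\times\cX_E.
\]
The first arrow is smooth. So is the second, since $\cX_E$ is the classifying
stack of a smooth group. Both have constant relative dimension, and the claim
follows from (M1).

For general $B$, all the $\cX_E$ lie over one locally closed stratum $B^\circ$,
which is smooth. \'Etale locally on $B^\circ$, the restrictions of $\cX$ and of
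the $\fM(\cX,\tau_i)$ are products of $\ul B^\circ$ with their fibres over a
closed point $b$. Denote these fibres by a subscript $b$. Then $\fV$ is locally
smooth over
\[
\fV'=\fN_b\times_{\prod_E\cX_{E,b}^2}\prod_E\cX_{E,b},
\]
so it suffices to treat $\fV'$. The torus
$T=\Hom(\overline\cM_{B,b},\GG_m)$ acts on the log point $b$. It therefore acts
on $\cX_b$ and on each of the $r$ factors of $\fN_b$, preserving types, and
$\cX_{E,b}=[T/\Hom(P_E,\GG_m)]$. By Remark~\ref{rem:cycles}, either $T$ is
trivial or $\overline G$ is a tree. In both cases the homomorphism
\[
T^r\times T^{\bE}\longrightarrow(T^2)^{\bE},\qquad
\big((\gamma_i),(z_E)\big)\longmapsto
\big(\gamma_{i_E^+}z_E,\ \gamma_{i_E^-}z_E\big)_E,
\]
is surjective. So the induced map
$T^r\times\prod_E\cX_{E,b}\to\prod_E\cX_{E,b}^2$ is smooth. Its base change to
$\fN_b$ is the action map $T^r\times\fV'\to\fN_b$, and we conclude from (M1) as
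before.
\end{proof}

\begin{theorem}[{\cite[\S5.1]{Gr}}]
\label{thm:virtual}
The morphism $\phi$ has degree $\mu$ onto its image. Suppose that the situation
is tropically transverse and that $\ul\ev$ is flat. Then $\phi$ is surjective
and
\begin{equation}
\label{eq:formula}
\phi'_*[\scrM(X,\btau)]^{\virt}=\mu\,[\scrM^{\sch}(X,\btau)]^{\virt}.
\end{equation}
If moreover $Z$ is non-singular, the right-hand side equals
$\mu\,\Delta^!\big(\prod_i[\scrM(X,\btau_i)]^{\virt}\big)$.
\end{theorem}

\begin{proof}
Take a geometric point of $\fM^{\sch}$ whose pieces $f_i$ have types $\tau_i$.
It includes an isomorphism between the images of $p_E^+$ and $p_E^-$ in
$\ul\cX$ for each $E$. Since $\ul C$ is also a push-out in algebraic stacks
\cite[App.~A]{AGV}, this is the same as a map $\ul f:\ul C\to\ul\cX$
restricting to the $\ul f_i$. The points of the fibre of $\phi$ are then the
gluings of the $f_i$, with $Y=\cX$.

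By (M1), this applies to the generic points of the image of $\phi$. The fibres
there have $\mu$ points by Corollary~\ref{cor:count}. They are reduced, because
$\phi$ is finite with reduced source and the characteristic is zero. This gives
the degree.

Under the further hypotheses $\fV$ is dense in $\fM^{\sch}$. By
Lemma~\ref{lem:generic} and Corollary~\ref{cor:count}, every generic point of
$\fM^{\sch}$ is reduced and lies in the image of $\phi$. Hence $\phi$ is
surjective and
\[
\phi_*[\fM^{\ev}(\cX,\tau)]=\mu\,[\fM^{\sch}].
\]
If $Z$ is non-singular, flatness also gives
$[\fM^{\sch}]=\Delta^![\prod_i\fM^{\ev}(\cX,\tau_i)]$. Now apply
$\hat\varepsilon^!$, which commutes with finite push-forward and with Gysin
maps \cite[Thms.~4.1 and 4.3]{Ma}.
\end{proof}

Note that for \eqref{eq:formula}, flatness was used only through the density of
$\fV$.

\subsection{Degenerations and rigid types}

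Finally, let $B$ be the standard log point and let the target be the central
fibre $X_0$ of a log smooth degeneration over a curve. Cut all the edges of
$G$, so that the pieces $\tau_v$ are indexed by the vertices and have basic
monoids $P_v$. Write $\delta$ for the image of the generator of
$\overline\cM_B$ in any of the monoids $P_x$ or $Q$, and put
$\overline N_x=\delta^\perp\subseteq P_x^*$. Then $\Psi$ restricts to
\[
\overline\Psi:\bigoplus_v\overline N_v\oplus\ZZ^{E(G)}\longrightarrow
\bigoplus_E\overline N_E.
\]
Suppose that $\tau$ is rigid, so that $Q=\NN$ and $\delta\in Q$ is a positive
integer $m_\tau$.

\begin{corollary}[{\cite[Thm.~5.9]{Gr}}]
Assume that $X_0$ is reduced, $\coker\overline\Psi$ is finite and $\ul\ev$ is
flat. Then $\phi$ is surjective of degree $|\coker\overline\Psi|/m_\tau$. If
the gluing strata are non-singular, then
\[
\phi'_*[\scrM(X_0,\btau)]^{\virt}=\frac{|\coker\overline\Psi|}{m_\tau}\,
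\Delta^!\Big(\prod_v[\scrM(X_0,\btau_v)]^{\virt}\Big).
\]
\end{corollary}

\begin{proof}
Since $X_0$ is reduced, $\delta$ is primitive in each $P_x^{\gp}$, so
$P_x^{\gp}/\ZZ\delta$ is the lattice dual to $\overline N_x$. The transpose of
$\overline\Psi$ is injective. Hence every element of $\ker\psi$ has the form
$(k_E\delta)_E$, and the vanishing of its image under $\psi$ says that $(k_E)$
is a cycle in $G$. By \eqref{eq:cycles}, $c$ is trivial on $\ker\psi$, so
gluings always exist. Lemma~\ref{lem:generic} holds over the standard log
point, and thus the proof of Theorem~\ref{thm:virtual} applies unchanged.

It remains to compute $\mu$, which we do as in \cite[Thm.~5.7]{Gr}. The
quotient of the two-term complex $\Psi$ by $\overline\Psi$ is the cochain
complex $\ZZ^{V(G)}\to\ZZ^{E(G)}$ of $G$. The induced map
$Q^*=\ker\Psi\to H^0(G,\ZZ)$ is multiplication by $m_\tau$, so there is an
exact sequence
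\[
0\longrightarrow\ZZ/m_\tau\ZZ\longrightarrow\coker\overline\Psi
\longrightarrow\coker\Psi\longrightarrow H^1(G,\ZZ)\longrightarrow0.
\]
As $H^1(G,\ZZ)$ is free, $\mu=|\coker\overline\Psi|/m_\tau$.
\end{proof}

\end{document}
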